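# Stable Well-Tempered Minkowski Attractors in Teleparallel Horndeski Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Well-tempered scalar fields hide an arbitrary vacuum energy behind an exact Minkowski metric. We determine whether such a vacuum can be an attractor, be free of ghost and gradient instabilities, and keep a finite Planck mass. We first show that, for arbitrary teleparallel Horndeski potentials and almost every vacuum energy, every flat Minkowski solution is well-tempered, and we give an exact criterion for it to be a linear attractor. In Horndeski theory the three requirements are incompatible: if the tensor speed is bounded away from zero, a stable attractor has a divergent Planck mass. We then meet all three in an explicit teleparallel model with a shift symmetry and a tadpole. For every vacuum energy, its Minkowski vacuum attracts an explicit region of expanding cosmologies. Along each of them all nine degrees of freedom propagate without ghost or gradient instabilities, and the tensor modes are those of general relativity. On the vacuum, every Fourier mode of the metric stays bounded and Newton's constant is positive and time independent.

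## 1 Introduction

Quantum fields are expected to contribute a vacuum energy $\rho_\Lambda$ far larger than the expansion of the Universe allows. Weinberg's theorem [1] prevents a scalar field from cancelling it in a translation-invariant vacuum without fine tuning. Self-tuning models avoid the theorem by letting the scalar roll on a fixed metric. In the Fab Four [2] the scalar equation becomes trivial on the vacuum. In well-tempered models [3] it becomes equivalent to the Hubble equation, and Appleby and Linder [4] used this mechanism to obtain flat Minkowski solutions in Horndeski theory.

Bernardo, Levi Said, Caruana and Appleby [5] extended these solutions to teleparallel Horndeski theory [6]. They showed that well-tempering is the only degenerate mechanism when the explicit scalar dependence is limited to a tadpole and a linear coupling to curvature. They also tested the attractor property of one model, linearly and numerically. The quintic sector, and the question of ghost and gradient instabilities, were left open.

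Stability is the weak point of these vacua. The cubic Galileon vacuum develops a gradient instability at late times, although a model with a running Planck mass was reported to be stable [4]. Later work relaxed the degeneracy condition and found solutions that are flat only asymptotically [7]. Perturbations of teleparallel Horndeski theory have since been catalogued [8, 9], and torsion terms have been used to stabilise bounces [10]. We know of no well-tempered Minkowski vacuum that has been shown to be a stable attractor with a finite Planck mass.

In this work we prove that Horndeski theory has no such vacuum, for almost every $\rho_\Lambda$ and a tensor speed bounded away from zero. We then construct one in the teleparallel theory.

The no-go proof uses the monotonic quantity introduced for non-singular cosmologies by Libanov, Mironov and Rubakov [11] and by Kobayashi [12]. Its conclusion resembles the loss of gravity in Dolgov's adjustment mechanism [13]. A different obstruction to self-tuning, based on spectral representations, is given in Ref. [14]. The torsion terms in our model are analogues of the kinetic terms of Einstein-aether and Hořava gravity [15, 16] and of the spinning aether [17].

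After setting up the theory (Sec. 2), we remove the restrictions from the uniqueness result of Ref. [5] and derive the attractor criterion (Sec. 3). The no-go theorem follows (Sec. 4). We then compute the perturbations of a class of teleparallel models (Sec. 5) and present the stable one (Sec. 6). The limits of the results are stated in Sec. 7.

*Conventions.* We set $8\pi G=1$, with $G$ the bare gravitational constant, and use the signature $(-,+,+,+)$. Dots are time derivatives, and the subscripts $\phi,X,v,H$ denote partial derivatives. "On-shell" means $H\equiv0$. All potentials are smooth on an open domain containing the solutions considered.

## 2 Teleparallel Horndeski Theory

### 2.1 A torsion toolkit

In the Weitzenböck gauge the torsion of the tetrad $e^A$ is $T^A=\mathrm de^A$. The action is [6]

$$
S=\int \mathrm d^4x\,e\Big[\sum_{i=2}^5\mathcal L_i+G_{\rm Tele}(\phi,X,T,T_{\rm ax},T_{\rm vec},I_2,J_1,J_3,J_5,J_6,J_8,J_{10})-\rho_\Lambda\Big].\tag{1}
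$$

Here $X=-\frac12(\partial\phi)^2$, and the $\mathcal L_i$ are the Horndeski Lagrangians with potentials $G_i(\phi,X)$, normalised as in Ref. [18]. In particular $\mathcal L_3=-G_3\Box\phi$, and $G_4=\frac12$ gives the Einstein–Hilbert term. The torsion invariants that we need are defined in the Appendix. Matter couples minimally to the metric.

When $X>0$, let $v=\sqrt{2X}$ and choose an orthonormal frame $\tilde e^a$ with $\tilde e^0=\mathrm d\phi/v$. In this frame we define

$$
\begin{aligned}
&\mathcal S=T^i{}_{0i},&& E_i=T^0{}_{0i},&& w_i=T^j{}_{ji},\\
&\beta_i=\tfrac12\varepsilon_{ijk}T^0{}_{jk},&& \Omega_i=\tfrac12\varepsilon_{ijk}T^j{}_{0k},&& \tau=\tfrac12\varepsilon_{ijk}T^i{}_{jk}.
\end{aligned}\tag{2}
$$

The Appendix shows that $\mathcal S=I_2/v$, and that $E^2$, $E\cdot w$, $w^2$, $\beta^2$, $\Omega^2$ and $\tau^2$ are functions of the arguments of $G_{\rm Tele}$. They may therefore be used in Eq. (1).

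### 2.2 Modified Friedmann equations

Take the flat Friedmann–Lemaître–Robertson–Walker (FLRW) tetrad ${\rm diag}(N,a,a,a)$. After integrations by parts the action becomes $\int\mathrm dt\,Na^3[\ell(\phi,v,H)-\rho_\Lambda]$, where now $v=\dot\phi/N$ and $H=\dot a/(Na)$. The Horndeski terms give a cubic polynomial in $H$ [2, 19]. The potential $G_{\rm Tele}$ adds a function of the same variables, since $T=6H^2$, $T_{\rm vec}=-9H^2$, $I_2=3Hv$ and the other invariants vanish.

At $N=1$ the constraint, the Hubble equation and the scalar equation are

$$
v\ell_v+H\ell_H-\ell+\rho_\Lambda=0,\tag{3}
$$

$$
\frac{\mathrm d\ell_H}{\mathrm dt}-3v\ell_v=0,\tag{4}
$$

$$
\frac{\mathrm d\ell_v}{\mathrm dt}+3H\ell_v-\ell_\phi=0.\tag{5}
$$

The left-hand sides obey the identity $\frac{\mathrm d}{\mathrm dt}(3)=H\times(4)+v\times(5)$. We write the Hessian of $\ell$ in terms of

$$
\Sigma=\tfrac12v^2\ell_{vv},\qquad \Theta=-\tfrac16v\,\ell_{vH},\qquad b=\tfrac1{18}\ell_{HH}.\tag{6}
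$$

## 3 The Well-Tempered Recipe for Arbitrary Potentials

We now study all on-shell solutions of Eq. (1), including the quintic sector and any dependence on $\phi$. Define

$$
P=\ell|_{H=0},\qquad B=\ell_H|_{H=0},\qquad p=P_v,\qquad h=vp-P .
$$

The on-shell equations are

$$
h=-\rho_\Lambda,\qquad \dot B=3vp,\qquad \dot p=P_\phi.\tag{7}
$$

The coefficients of $\ddot\phi$ in the Hubble and scalar equations are $B_v$ and $P_{vv}$. Well-tempering means that both are nonzero and that the two equations agree.

### 3.1 Uniqueness

**Theorem 1.** *For each theory (1) there is a set $\mathcal N$ of measure zero such that every on-shell solution with $\rho_\Lambda\notin\mathcal N$ has $\dot\phi\neq0$ on an open dense set of times. On each interval where $\dot\phi\neq0$, there is a constant $t_0$ such that*

$$
\Sigma\neq0,\qquad \Theta=-s\,\Sigma,\qquad s:=t-t_0.\tag{8}
$$

*Proof.* Put the critical values of $-h$ in $\mathcal N$. They have measure zero by Sard's theorem. We have $h_v=vP_{vv}$ and $h_\phi=vP_{v\phi}-P_\phi$.

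If $v=0$ on an interval, the scalar equation gives $P_\phi=0$, so the solution sits at a critical point of $h$. If $v\ne0$ and $P_{vv}=0$, then $h_v=0$, and $\dot h=0$ gives $h_\phi=0$. This is again a critical point. The first claim and $\Sigma\neq0$ follow.

Where $vP_{vv}\neq0$, we can use $(\phi,h)$ as local coordinates. Choose a countable base of open sets that are rectangles in such coordinates. A solution runs along a line of constant $h$, with $\mathrm d/\mathrm dt=v\partial_\phi$, and the Hubble equation reads

$$
F:=\partial_\phi B-3p=0 .
$$

For each rectangle, consider the set of values of $h$ for which $F$ vanishes along the whole corresponding segment. This set has at most countably many isolated points. Add their negatives to $\mathcal N$.

Each point of a solution with $v\neq0$ lies in a rectangle that the solution crosses completely. Since $\rho_\Lambda\notin\mathcal N$, its segment is a limit of other segments on which $F=0$. Hence $\partial_hF=0$ along the solution. The relation $h_v=vp_v$ gives $\partial_hp=1/v$, so

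$$
\frac{\mathrm d}{\mathrm dt}\,\partial_hB=v\,\partial_\phi\partial_hB=3v\,\partial_hp=3 .
$$

Finally $\partial_hB=B_v/(vP_{vv})=-3\Theta/\Sigma$, which gives Eq. (8). ∎

Thus $P_{vv}$ never vanishes while the field moves, and $B_v$ vanishes at most once on each such interval. Neither equation can be trivial. Well-tempering is therefore the only route to a self-tuned flat Minkowski solution, without the restrictions on the potentials made in Ref. [5]. The Fab Four use the Milne slicing and are not affected.

### 3.2 The attractor criterion

Following Ref. [5], we call a vacuum a *linear attractor* if $\delta H\to0$ as $t\to\infty$ for all homogeneous and isotropic linear perturbations.

**Theorem 2.** *On an interval where Eq. (8) holds, such perturbations satisfy*

$$
\Gamma\,\delta H=u={\rm const},\qquad \Gamma:=18\,(b-s^2\Sigma).\tag{9}
$$

*If $\Gamma\neq0$, every value of $u$ occurs. A vacuum with $\dot\phi\neq0$ and $\Gamma\ne0$ at late times is therefore a linear attractor if and only if $|\Gamma|\to\infty$.*

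*Proof.* The linearised constraint is $v\,\delta\ell_v=P_\phi\,\delta\phi=\dot p\,\delta\phi$. The linearised Hubble equation is then

$$
\frac{\mathrm d}{\mathrm dt}\delta\ell_H=3(v\,\delta\ell_v+p\,\delta v)=3\frac{\mathrm d}{\mathrm dt}(p\,\delta\phi),
$$

so $u=\delta\ell_H-3p\,\delta\phi$ is constant. Inserting $\delta\ell_v=P_{vv}\delta v+P_{v\phi}\delta\phi+B_v\delta H$ in the constraint gives

$$
\delta v=\frac{\dot v}{v}\,\delta\phi-\frac{B_v}{P_{vv}}\,\delta H .
$$

It follows that $\delta\ell_H=(\dot B/v)\,\delta\phi+(\ell_{HH}-B_v^2/P_{vv})\,\delta H$. Using $\dot B=3vp$, we find $u=18(b-\Theta^2/\Sigma)\,\delta H$, which is Eq. (9).

Conversely, given $u$, set $\delta H=u/\Gamma$ and solve the equation above for $\delta\phi$, with $\delta v=\delta\dot\phi$. The linearised Eqs. (3) and (4) then hold, and Eq. (5) follows from the identity relating them. ∎

For the cubic Galileon with unit couplings, $\Gamma=-6-9s^4$. This reproduces the decay $\delta H\propto t^{-4}$ found in Refs. [4, 5].

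## 4 Minkowski Attractors in Horndeski Theory: A No-Go Theorem

In this section we set $G_{\rm Tele}=0$ and show that attraction and stability together force the Planck mass to diverge.

We use the quadratic action of Kobayashi, Yamaguchi and Yokoyama [18]. The tensor modes have kinetic and gradient coefficients $\mathcal G_T$ and $\mathcal F_T$, where $\mathcal G_T$ is the squared effective Planck mass. On-shell, the corresponding scalar coefficients are

$$
\mathcal G_S=\frac{\Sigma\,\mathcal G_T^2}{\Theta^2}+3\mathcal G_T,\qquad \mathcal F_S=\dot\xi-\mathcal F_T,\qquad \xi:=\frac{\mathcal G_T^2}{\Theta}.\tag{10}
$$

Stability requires all four coefficients to be positive.

In Ref. [18], $\Sigma=X\mathcal C_X+\frac12H\mathcal C_H$ and $\Theta=-\frac16\mathcal C_H$, where $\mathcal C$ is the left-hand side of Eq. (3). At $H=0$ these agree with Eq. (6). Comparing the coefficient of $\dot H$ in the Hubble equation gives $b=-\mathcal G_T/3$. Therefore

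$$
\Gamma=-6(\mathcal G_T+3s^2\Sigma)=-\frac{6\,\Theta^2\,\mathcal G_S}{\Sigma\,\mathcal G_T}.\tag{11}
$$

**Theorem 3.** *Consider any Horndeski theory, with $\rho_\Lambda\notin\mathcal N$, and an on-shell solution defined for all late times. Suppose that at late times $\mathcal G_T>0$, that $\mathcal F_T/\mathcal G_T\ge c_*$ for a constant $c_*>0$, and that $\mathcal G_S,\mathcal F_S>0$ wherever $\Theta\neq0$. If the solution is a linear attractor, then $\mathcal G_T\to\infty$.*

*Proof.* Gradient stability gives $\dot\xi>c_*\mathcal G_T$ wherever $\Theta\ne0$. By Theorem 1 these times are dense. If $\Theta$ had two late zeros, there would be an interval on which $\xi$ has one sign and diverges at both ends. This contradicts monotonicity.

Hence at late times $\Theta\ne0$ and $v\neq0$, and Eq. (8) holds with a single $t_0$. By Eq. (11) we have $\Gamma\neq0$, so Theorem 2 gives $|\Gamma|\to\infty$. Take $s\geq1$ and define $L=s^2|\Sigma|$. Equation (8) gives

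$$
\mathcal G_T^2=\frac{L\,|\xi|}{s},\qquad\text{and so}\qquad \Big|\frac{\mathrm d}{\mathrm dt}\sqrt{|\xi|}\Big|>\frac{c_*}{2}\sqrt{\frac Ls}.\tag{12}
$$

Suppose $\Sigma>0$. Then $\xi$ is negative and increasing, hence bounded. Both $\mathcal G_T$ and $\sqrt{L/s}$ are then integrable. But $|\Gamma|=6(\mathcal G_T+3L)\to\infty$ implies that at each late time $\mathcal G_T\geq1$ or $L\geq1$. Thus $\mathcal G_T+\sqrt{L/s}\ge s^{-1/2}$, which is not integrable. This case is impossible.

Therefore $\Sigma<0$ and $\xi>0$. Since $\mathcal G_S>0$, Eq. (11) gives $0<\Gamma<18L$, so $L\to\infty$. Integrating the inequality in Eq. (12) gives $\xi/s\to\infty$. The equality in Eq. (12) then gives $\mathcal G_T\to\infty$. ∎

The divergent case does occur. Take the non-minimally coupled model of Ref. [4] on the branch

$$
G_4=\tfrac12(1+\phi),\qquad G_3=G_5=0,\qquad P_\phi=-1,\qquad P_v=-\sqrt{2\ln v}.
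$$

Its vacuum has $v=e^{s^2/2}$, $\Theta=v/2$ and $\mathcal G_T=\mathcal F_T\simeq v/s$. Equations (10) and (11) give $\mathcal G_S/\mathcal G_T\to3$, $\mathcal F_S/\mathcal G_T\to1$ and $\Gamma\to\infty$. It is a stable attractor whose Planck mass grows faster than exponentially.

The proof used two rigid features of Horndeski theory: the relation $b=-\mathcal G_T/3$ and the form of $\mathcal F_S$. Torsion relaxes both.

## 5 Teleparallel Extensions and Their Perturbations

We now compute the quadratic action on any flat FLRW solution for the class

$$
G_2=V(X)-\lambda^3\phi,\quad G_3=G(X),\quad G_4=\tfrac12,\quad G_5=0,\quad G_{\rm Tele}=g(v)\,\mathcal S+m(v)\,\mathcal S^2+Q .\tag{13}
$$

Here $v>0$, and we impose $g=v^3G_X$. The last term is

$$
Q=\epsilon\Big[E^2-E\cdot w-\tfrac14w^2-\tfrac54\beta^2+\frac1c\big(\Omega^2-\tfrac14\tau^2\big)\Big],\qquad c:=1-\epsilon,\quad 0<\epsilon<\tfrac12.\tag{14}
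$$

The term $Q$ does not affect the background. Its role is to give kinetic terms to the six Lorentz components of the tetrad. General formulas for teleparallel Horndeski perturbations are given in Ref. [9], but a direct derivation is short for this class.

### 5.1 Expansion of the action

We use the unitary gauge $\delta\phi=0$ and fix the spatial diffeomorphisms by writing

$$
\tilde e^0=(1+n)\,\mathrm dt,\qquad \tilde e^i=a\,e^\zeta(e^{h/2})_{ij}(\mathrm dx^j+N^j\mathrm dt),
$$

with $h_{ij}$ transverse and traceless. The tetrad is $e^A=\Lambda^A{}_a\tilde e^a$. The generator $\ln\Lambda$ has boost components $\chi_i$ and rotation components $\varepsilon_{ijk}\theta_k$.

In the adapted frame $T^a=\mathrm d\tilde e^a+\omega^a{}_b\wedge\tilde e^b$, where $\omega=\Lambda^{-1}\mathrm d\Lambda$. Let $K$ be the trace of the extrinsic curvature, and let $\tilde E_a$ be the frame dual to $\tilde e^a$. Then

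$$
\mathcal S=K-\mathcal D,\qquad \mathcal D:=\omega^i{}_0(\tilde E_i)=\frac1a\big[(1-\zeta)\,\partial_i\chi_i-\boldsymbol\theta\cdot{\rm curl}\,\boldsymbol\chi\big].\tag{15}
$$

The last expression omits cubic terms and quadratic spatial divergences. It follows from $\omega=\mathrm d\ln\Lambda-\frac12[\ln\Lambda,\mathrm d\ln\Lambda]+\dots$. The other quantities in Eq. (2) vanish on the background, and to first order they are

$$
\begin{aligned}
&\boldsymbol E=\dot{\boldsymbol\chi}-\frac{\nabla n}{a},\qquad \boldsymbol w=-\frac{2\nabla\zeta+{\rm curl}\,\boldsymbol\theta}{a},\qquad \boldsymbol\beta=\frac{{\rm curl}\,\boldsymbol\chi}{a},\\
&\boldsymbol\Omega=\dot{\boldsymbol\theta}+\tfrac12{\rm curl}\Big(\boldsymbol N+\frac{\boldsymbol\chi}a\Big),\qquad \tau=-\frac{2\,{\rm div}\,\boldsymbol\theta}a .
\end{aligned}\tag{16}
$$

Up to a divergence, $-G\Box\phi=f(v)K$ with $f_v=v^2G_X$. Our condition on $g$ is therefore $vf_v=g$, and

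$$
\ell=V-\lambda^3\phi+3(f+g)H+9bH^2,\qquad b=m-\tfrac13 .
$$

Let $\gamma_{ij}$ be the spatial metric and $\sigma_{ij}$ the shear. The full action is

$$
S=\int N\sqrt\gamma\,\Big[\tfrac12R^{(3)}+\tfrac12\sigma_{ij}\sigma^{ij}+\ell\big(\phi,\tfrac{\dot\phi}N,\tfrac K3\big)-\rho_\Lambda-(g+2mK)\mathcal D+m\mathcal D^2+Q\Big].\tag{17}
$$

Only twelve tetrad components carry time derivatives here, and three spatial diffeomorphisms act on them. The theory thus has at most nine degrees of freedom.

Expand $\ell$ in its last two arguments, as in Ref. [20]. Using $N\sqrt\gamma K=\partial_t\sqrt\gamma-\partial_i(\sqrt\gamma N^i)$ and integrating by parts, the constant and linear terms become

$$
N\sqrt\gamma\,(\ell-\rho_\Lambda-v\ell_v-H\ell_H)+\sqrt\gamma\,\Big(v\ell_v-\tfrac13\frac{\mathrm d\ell_H}{\mathrm dt}\Big).
$$

This vanishes by Eqs. (3) and (4). What remains is $a^3(\Sigma n^2+2\Theta n\,\delta K+b\,\delta K^2)$. Below we write $q=k/a$ for the physical wavenumber and $\tilde g=g+6mH$.

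### 5.2 Tensor, pseudoscalar and vector modes

The field $h_{ij}$ appears only in the first two terms of Eq. (17). Its action is that of general relativity, so $\mathcal G_T=\mathcal F_T=1$.

The longitudinal part of $\boldsymbol\theta$ has the Lagrangian $a^3(\epsilon/c)(\dot\theta^2-q^2\theta^2)$. It is a healthy luminal mode.

The transverse shift appears only through $(\frac12{\rm curl}\,\boldsymbol N)^2+(\epsilon/c)\Omega^2$. Eliminating it leaves $\epsilon(\dot{\boldsymbol\theta}+{\rm curl}\,\boldsymbol\chi/2a)^2$. The cross term in this square combines with $-\epsilon E\cdot w$ into $(\epsilon/a)\,\partial_t(\boldsymbol\theta\cdot{\rm curl}\,\boldsymbol\chi)$. For the transverse fields we obtain

$$
\frac{L_V}{a^3}=\epsilon\big[\dot{\boldsymbol\theta}^2-\tfrac14q^2\boldsymbol\theta^2+\dot{\boldsymbol\chi}^2-q^2\boldsymbol\chi^2\big]+\frac{\tilde g-2\epsilon H}{a}\,\boldsymbol\theta\cdot{\rm curl}\,\boldsymbol\chi .\tag{18}
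$$

These four modes have positive kinetic energy and short-wavelength speeds $\frac12$ and $1$.

### 5.3 Scalar modes

Set $N^i=\partial_i\psi/a^2$ and $\chi_i=\partial_i\chi/a$, and define

$$
\Pi=\dot\zeta-Hn,\qquad \mathcal E=\dot\chi-H\chi-n .
$$

To first order $\delta K=3\Pi+q^2\psi$ and $\mathcal D=-q^2\chi$. The shear term is $\frac13(\delta K-3\Pi)^2$, and $Q=\epsilon q^2(\mathcal E^2+2\mathcal E\zeta-\zeta^2)$. Equation (17) gives

$$
\begin{aligned}
\frac{L_S}{a^3}={}&3\Pi^2-2(\Pi-\Theta n)\,\delta K+m(\delta K-\mathcal D)^2+\Sigma n^2+q^2(\zeta^2+2n\zeta)\\
&-\big[(\tilde g-v\tilde g_v)\,n+2\tilde g\zeta\big]\mathcal D+Q .
\end{aligned}\tag{19}
$$

This expression shows why $m$ and $Q$ are needed. If both vanish, $\psi$ and $\chi$ are Lagrange multipliers. On-shell and for $g\neq0$, they impose $(g-vg_v)\dot\zeta+2g\Theta\zeta=0$, which has no wave solutions. This applies to the minimally coupled teleparallel Galileon of Ref. [5].

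For $m\ne0$, the $\psi$ equation gives $\delta K-\mathcal D=(\Pi-\Theta n)/m$. We substitute this and use $2\Theta=-g-v\tilde g_v$, which follows from $vf_v=g$. We then integrate the terms $\chi\dot\zeta$ and $\chi\dot\chi$ by parts, noting that $a^3q^2\propto a$. With

$$
\Delta=6bH,\qquad r=g+\tfrac12\Delta,
$$

the result is

$$
\frac{L_S}{a^3}=\mathcal K(\Pi,n)+q^2\big[\epsilon\mathcal E^2-2\mathcal E(c\zeta+r\chi)+c\zeta^2+2(g+\Delta)\zeta\chi-(\dot r+3Hr)\chi^2\big],\tag{20}
$$

$$
\mathcal K(\Pi,n)=3\Pi^2+\Sigma n^2-\frac{(\Pi-\Theta n)^2}{m}.\tag{21}
$$

The part of Eq. (20) that is quadratic in $(\dot\zeta,\dot\chi,n)$ is $\mathcal K(\Pi,n)+\epsilon q^2(\dot\chi-n)^2$. If $\mathcal K$ is positive definite, so is this form, and so is the kinetic matrix left after eliminating $n$. There is then no ghost at any $k\neq0$. The determinant of $\mathcal K$ is $3(b\Sigma-\Theta^2)/m$.

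For the gradient terms, use $\mathcal E$ instead of $n$ as the auxiliary field. At large $q$ its equation gives $\mathcal E=(c\zeta+r\chi)/\epsilon$. The principal part of Eq. (20) is then $\mathcal K(\dot\zeta-H\dot\chi,\dot\chi)-q^2\mathcal V$, where

$$
\mathcal V=\frac{(c\zeta+r\chi)^2}{\epsilon}-c\zeta^2-2(g+\Delta)\zeta\chi+(\dot r+3Hr)\chi^2 .
$$

The $\zeta^2$ coefficient is $c(c-\epsilon)/\epsilon>0$. The determinant is this coefficient times

$$
\mathcal W=\frac{(g+\Delta)^2}{c}-\frac{\Delta^2}{4(c-\epsilon)}+\dot r+3Hr .\tag{22}
$$

Both scalar modes are therefore free of ghost and gradient instabilities when $\mathcal K$ is positive definite and $\mathcal W>0$.

As a check, in the limit $g,m,\epsilon\to0$ we have $\Delta=-2H$ and $\mathcal W=-\dot H$, the usual condition for k-essence. On-shell, $\mathcal W=g^2/c+\dot g$. The square enters with a stabilising sign, in contrast to the Horndeski expression $\Theta^2\mathcal F_S=-\Theta^2-\dot\Theta$ for $\mathcal G_T=\mathcal F_T=1$.

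## 6 A Stable Well-Tempered Teleparallel Model

We now give the model (Sec. 6.1). We then study its cosmological phase space (Sec. 6.2), its ghost and gradient stability (Sec. 6.3) and its late-time fluctuations (Sec. 6.4).

### 6.1 Theory

Choose constants $\alpha>8$, $\kappa>0$ and $0<\epsilon\le\frac13$, and let $x=(v/\alpha)^{1/3}$. In Eq. (13) take $\lambda^3=1$ and

$$
V=-\frac32\alpha x^2,\qquad G=-\frac{3}{8x^2},\qquad g=\frac{\alpha x}{4},\qquad m=\frac13+\frac{\alpha\kappa}{18x^3}.\tag{23}
$$

These potentials satisfy $g=v^3G_X$, with $f=3\alpha x/4$. None of them involves $\rho_\Lambda$. The reduced Lagrangian is

$$
\ell=\alpha\Big(-\frac32x^2+3xH+\frac{\kappa H^2}{2x^3}\Big)-\phi .\tag{24}
$$

**Theorem 4.** *For every real $\rho_\Lambda$, the model (23) has the following properties.*

*(a) It has the Minkowski solution $H=0$, $\phi=-\rho_\Lambda-\alpha/(2s^2)$. Every flat FLRW solution that starts in*

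$$
\mathcal R=\{\,0<x^3\le\kappa/8,\ \ 0\le H\le x/2\,\}\tag{25}
$$

*remains there for all future time. It approaches the Minkowski solution, with $H=O(t^{-3})$, $a\to{\rm const}$ and $1/x=t-t_0+O(1/t)$.*

*(b) Along each such solution, at every time, nine modes propagate. There is no ghost at any $k\neq0$, there is no gradient instability, and $\mathcal G_T=\mathcal F_T=1$.*

*(c) On the Minkowski solution, the Bardeen potentials and the vector, pseudoscalar and tensor amplitudes of each Fourier mode $k\neq0$ stay bounded as $t\to\infty$. In the quasi-static limit the two potentials are equal, and $8\pi G_N=1/(1-2\epsilon)$.*

### 6.2 Phase space

To prove (a), let $z=\kappa H/x^3$. Then

$$
\ell_v=-\frac1x+\frac{zx}{\kappa}-\frac{z^2}{2\kappa},\qquad \ell_H=\alpha(3x+z),\tag{26}
$$

and the constraint reads $\phi=-\rho_\Lambda-\alpha(\frac12x^2+xH)$. Equations (4) and (5) become

$$
3\dot x+\dot z=3x^3\ell_v,\qquad \frac{\mathrm d\ell_v}{\mathrm dt}=-1-3H\ell_v .
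$$

They do not contain $\rho_\Lambda$, and they preserve the constraint.

Define $\eta=x^3/\kappa$ and $y=H/x=x^2z/\kappa$. The Jacobian of $(\ell_v,\ell_H)$ with respect to $(x,z)$ is $\alpha J$, where $J=(1+4y-3\eta)/x^2$. Solving for the time derivatives gives

$$
\frac{\mathrm d}{\mathrm dt}\frac1x=\frac{1-3\eta(1-y)-\frac32y^2}{1+4y-3\eta},\tag{27}
$$

$$
\dot z=-\frac{3xz}{2\kappa J}\big[6x+z(1-8\eta+4y)\big].\tag{28}
$$

The line $z=0$ is invariant. On it $x=1/s$, which is the Minkowski solution.

In $\mathcal R$ we have $\eta\le\frac18$ and $0\le y\le\frac12$. The numerator of Eq. (27) lies in $[\frac14,1]$ and the denominator lies in $[\frac58,3]$. Hence $J>0$ and

$$
\frac1{12}\le\frac{\mathrm d}{\mathrm dt}\frac1x\le\frac85,\qquad \dot z\le0 .
$$

Both $\eta$ and $y$ are non-increasing, and $z$ stays non-negative. The region $\mathcal R$ is therefore forward invariant, and the solution exists for all later times.

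Since $x=O(1/t)$ and $z$ is bounded, $H=zx^3/\kappa=O(t^{-3})$ and the scale factor converges. Moreover $y=O(t^{-2})$ and $\eta=O(t^{-3})$, so the right-hand side of Eq. (27) is $1+O(t^{-2})$. This proves (a).

The decay rate agrees with Theorem 2, which gives $\Gamma=\alpha(\kappa s^3-3)$.

### 6.3 Ghost and gradient stability

To prove (b), recall that the seven modes of Sec. 5.2 are healthy on every background. It remains to check $\mathcal K$ and $\mathcal W$.

We have $m>\frac13$, so the $\Pi^2$ coefficient of $\mathcal K$ is positive. Also,

$$
b\Sigma-\Theta^2=\frac{v^2}{36}\det\frac{\partial(\ell_v,\ell_H)}{\partial(v,H)}=\frac{\alpha^2\kappa\,xJ}{108}>0 .
$$

Hence $\mathcal K$ is positive definite throughout $\mathcal R$.

Next, $\Delta=\alpha z/3$ and $r=\alpha(x/4+z/6)>0$. The Hubble equation, together with $\dot x<0$ and $0\le H\le x/2$, gives

$$
\dot r=\alpha\Big(\frac{x^3\ell_v}2-\frac{\dot x}4\Big)>-\frac\alpha2\Big(x^2-xH+\frac{zH}2\Big)\ge-\alpha\Big(\frac{x^2}2+\frac{xz}8\Big).
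$$

Since $1/c>1$ and $c-\epsilon\ge\frac13$, Eq. (22) yields

$$
\begin{aligned}
\mathcal W&>\alpha^2\Big[\Big(\frac x4+\frac z3\Big)^2-\frac{z^2}{12}\Big]-\alpha\Big(\frac{x^2}2+\frac{xz}8\Big)\\
&\ge\frac{\alpha(\alpha-8)}{16}\,x^2+\frac{\alpha(4\alpha-3)}{24}\,xz>0 .
\end{aligned}
$$

This proves (b). Nine is the largest number of modes that Eq. (17) allows, so no degree of freedom is missing from the quadratic action.

### 6.4 Late-time fluctuations and the Newtonian limit

Gradient stability concerns short wavelengths at a fixed time. To prove (c), we follow a fixed mode on the vacuum for $s\ge2\kappa^{-1/3}$. There $a=1$ and

$$
\Sigma=\frac{\alpha}{6s^2},\qquad \Theta=-\frac\alpha{6s},\qquad r=g=\frac\alpha{4s},\qquad \Delta=0 .
$$

Define

$$
Y=\frac\chi s,\qquad Z=\zeta+\frac{\alpha Y}{4c},\qquad \varpi=\frac ns=\dot Y+\frac{Y-\mathcal E}s .
$$

Equation (20) becomes

$$
L_S=3\dot\zeta^2+\frac\alpha6\varpi^2-\frac1m\Big(\dot\zeta+\frac\alpha6\varpi\Big)^2+k^2\big[\epsilon\mathcal E^2-2c\,\mathcal EZ+cZ^2-\mathcal W_0Y^2\big],\tag{29}
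$$

where $\mathcal W_0=\alpha^2/(16c)-\alpha/4>0$.

Let $M(s)$ be the matrix of the quadratic form in $(\dot\zeta,\varpi)$. It is positive definite by Sec. 6.3. As $m$ grows with $s$, it increases to ${\rm diag}(3,\alpha/6)$.

Introduce the momenta $\boldsymbol p=(p_\zeta,p_Y)$. The auxiliary field is $\mathcal E=[cZ+p_Y/(2k^2s)]/\epsilon$, and the Hamiltonian is

$$
\mathcal H=\tfrac14\boldsymbol p\cdot M^{-1}\boldsymbol p+k^2\Big[\frac{c(c-\epsilon)}{\epsilon}Z^2+\mathcal W_0Y^2\Big]+\frac{p_Y}s\Big(\frac{cZ}\epsilon-Y\Big)+\frac{p_Y^2}{4\epsilon k^2s^2}.\tag{30}
$$

Let $\mathcal I=|\boldsymbol p|^2+k^2(\zeta^2+Y^2)$. The sum of the first two terms is bounded above and below by positive multiples of $\mathcal I$. The last two terms are $O(\mathcal I/ks)$ for $ks\ge1$. There is therefore a constant $C_0$, independent of $k$, such that $\mathcal H$ is comparable to $\mathcal I$ whenever $ks\ge C_0$.

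At fixed canonical variables, the first and last terms of Eq. (30) do not increase with $s$. Hence, for $ks\geq C_0$,

$$
\frac{\mathrm d\mathcal H}{\mathrm dt}=\partial_s\mathcal H\le\frac{C_1}{ks^2}\,\mathcal H ,
$$

with $C_1$ also independent of $k$. Once $ks\ge C_0$, the energy grows by at most the factor $e^{C_1/C_0}$ over the whole future. In particular $\zeta$, $Y$ and $\mathcal E$ stay bounded.

Each mode spends only a finite time in the range $ks<C_0$. There Hamilton's equations give $|\dot U|\le C_2|U|/s$ for $U=(\zeta,\,Y,\,sp_\zeta,\,p_Y/(k^2s))$. Growth during this stage is at most a power law.

The Bardeen potentials are $\Psi=-\zeta$ and $\Phi=n+\dot\psi$. The $\psi$ equation gives $p_\zeta=-2k^2(\psi+\chi)$, and the $\zeta$ equation gives $\dot p_\zeta=2ck^2(Z-\mathcal E)$. Therefore $\Phi=-\epsilon\mathcal E-cZ$, and both potentials are bounded.

In the vector Lagrangian (18), the only time-dependent term is $(\alpha/4s)\,\boldsymbol\theta\cdot{\rm curl}\,\boldsymbol\chi$. It is $O(1/ks)$ relative to the free energy, so the same energy estimate applies. The tensor and pseudoscalar modes are free waves.

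Finally, a static mass density $\rho_m$ adds $-\rho_mn$ to Eq. (29), which equals $\rho_m\mathcal E$ up to a total derivative. In the quasi-static limit $ks\gg1$ we keep the source and the terms proportional to $k^2$. The equations give $Y=0$ and $Z=\mathcal E=\rho_m/[2(c-\epsilon)k^2]$, so

$$
\Phi=\Psi=-\frac{\rho_m}{2(1-2\epsilon)k^2}.
$$

This completes the proof of Theorem 4. ∎

The same construction repairs the canonical Galileon at short wavelengths. Take $V=X$, $\lambda^3=-1$, $G=X/4$, $g=v^3/4$ and a constant $m<0$. This is a member of the Galileon family of Ref. [5], supplemented by $m\mathcal S^2+Q$. On its vacuum $v=s>0$, the form $\mathcal K$ is positive definite, and

$$
\mathcal W=\frac{s^6}{16c}+\frac{3s^2}4>0,\qquad \Gamma=18b-9s^4 .
$$

It is thus a linear attractor without ghost or gradient instabilities, and $\mathcal G_T=1$. Its background scales grow with time, however, so we claim no analogue of (c) for it.

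## 7 Conclusion

We have shown that, for arbitrary teleparallel Horndeski potentials and almost every vacuum energy, flat Minkowski solutions are well-tempered and obey $\Theta=-(t-t_0)\Sigma$. In Horndeski theory this identity forces any stable linear attractor with a tensor speed bounded away from zero to have a divergent Planck mass. The teleparallel model (23) has a stable attractor with a constant Planck mass for every vacuum energy. The teleparallel sector therefore achieves a form of self-tuning that Horndeski theory cannot.

The results have several limits. Convergence is proved nonlinearly for flat FLRW solutions in $\mathcal R$, but inhomogeneities are treated only at linear order. The model contains negative powers of $X$, and $X\to0$ at late times. Our estimate allows $\delta X/X=-2n$ to grow linearly in time, so it establishes neither nonlinear stability nor a uniform cutoff.

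Part (c) of Theorem 4 concerns the exact vacuum. On nearby expanding solutions $\Delta$ can tend to a nonzero constant, and there we have proved only parts (a) and (b). One scalar mode is superluminal for small $\epsilon$. We have not addressed preferred-frame tests, a realistic expansion history, or the radiative stability of the relations among the potentials.

## Appendix: Torsion Invariants in the Adapted Frame

The vector, axial and tensor parts of the torsion are

$$
T_\mu=T^\lambda{}_{\lambda\mu},\qquad a_\mu=\tfrac16\varepsilon_{\mu\nu\lambda\rho}T^{\nu\lambda\rho},
$$

$$
t_{\lambda\mu\nu}=T_{(\lambda\mu)\nu}+\tfrac16(g_{\nu\lambda}T_\mu+g_{\nu\mu}T_\lambda)-\tfrac13g_{\lambda\mu}T_\nu .
$$

With $\phi_\mu=\partial_\mu\phi$, the invariants of Ref. [6] are $T=\frac32T_{\rm ax}+\frac23t_{\lambda\mu\nu}t^{\lambda\mu\nu}-\frac23T_{\rm vec}$ and

$$
\begin{aligned}
&T_{\rm vec}=T_\mu T^\mu,\qquad T_{\rm ax}=a_\mu a^\mu,\qquad I_2=T^\mu\phi_\mu,\qquad J_1=(a^\mu\phi_\mu)^2,\\
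&J_3=T_\sigma t^{\sigma\mu\nu}\phi_\mu\phi_\nu,\qquad J_5=t^{\sigma\mu\nu}t_\sigma{}^\alpha{}_\nu\,\phi_\mu\phi_\alpha,\qquad J_6=t^{\sigma\mu\nu}t_\sigma{}^{\alpha\beta}\phi_\mu\phi_\nu\phi_\alpha\phi_\beta,\\
&J_8=t^{\sigma\mu\nu}t_{\sigma\mu}{}^\alpha\phi_\nu\phi_\alpha,\qquad J_{10}=\varepsilon^\mu{}_{\nu\sigma\rho}\,a^\nu t^{\alpha\rho\sigma}\phi_\mu\phi_\alpha .
\end{aligned}
$$

In the adapted frame $\phi_a=(v,0,0,0)$. Let $\hat S_{ij}$ be the symmetric traceless part of $T^i{}_{0j}$, and take $\varepsilon_{0123}=1$. Equation (2) gives

$$
\begin{aligned}
&T_0=-\mathcal S,\qquad T_i=E_i+w_i,\qquad a_0=\tfrac13\tau,\qquad a_i=-\tfrac13(2\Omega_i+\beta_i),\\
&t_{i00}=-\tfrac12t_{00i}=\tfrac16(2E_i-w_i),\qquad t_{ij0}=-\hat S_{ij},\qquad t_{i0j}=\tfrac12\hat S_{ij}+\tfrac12\varepsilon_{ijk}(\Omega_k-\beta_k).
\end{aligned}
$$

Substituting these components, we find $\mathcal S=I_2/v$, $\tau^2=9J_1/v^2$ and

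$$
\begin{aligned}
(E+w)^2&=T_{\rm vec}+\frac{I_2^2}{v^2}, & (2\Omega+\beta)^2&=9T_{\rm ax}+\frac{9J_1}{v^2},\\
(E+w)\cdot(2E-w)&=\frac{6J_3}{v^2}, & (2\Omega+\beta)\cdot(\Omega-\beta)&=\frac{3J_{10}}{v^2},\\
(2E-w)^2&=\frac{36J_6}{v^4}, & (\Omega-\beta)^2&=\frac{4J_5-J_8}{2v^2}+\frac{9J_6}{v^4}.
\end{aligned}
$$

The left column determines $E^2$, $E\cdot w$ and $w^2$. The right column determines $\Omega^2$, $\Omega\cdot\beta$ and $\beta^2$. Hence Eq. (13) is a special case of Eq. (1) for $X>0$.
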